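# The second-order term in the Erdős–Frankl–Pach problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_d(n)$ be the largest size of a $(d+1)$-uniform family on $n$ points with VC-dimension at most $d$. We prove that $M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n}{d-2}$ for every fixed $d\ge2$. We also show that families with uniform witnesses can exceed the star by the full order $n^{d-2}$.

## 1. Introduction

Erdős [E] and Frankl and Pach [FP] conjectured that the star, of size $\binom{n-1}{d}$, is extremal for large $n$. Frankl and Pach proved $M_d(n)\le\binom nd$. Ahlswede and Khachatrian [AK] disproved the conjecture by showing
$$M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}.$$
Mubayi and Zhao [MZ] conjectured that this is sharp for large $n$. Wang, Xu and Zhang [WXZ] proved this for $d=2$. For $d\ge3$, Tran and Xu [TX] and Zhao and Ge [ZG] disproved it by adding $\Theta(n^{d-3})$ sets.

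The best upper bound, due to Yang and Yu [YY] after Chao, Xu, Yip and Zhang [CXYZ], is $\binom{n-1}{d}+O_d(n^{d-2})$. So for every $d\ge3$ the excess over the star was known only up to a factor depending on $d$. We determine it asymptotically.

**Theorem 1.** For every fixed $d\ge2$,
$$M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n}{d-2}.$$

Thus the Mubayi–Zhao conjecture, although false, predicts the correct second-order term. The new part is the upper bound for $d\ge3$. We obtain no explicit error term, and the exact value remains open.

Let $W_{d,s}(n)$ be the corresponding maximum when every member must miss a trace of size exactly $s$. Chao, Xu and Zakharov [CXZ] proved $W_{d,s}(n)=\binom{n-1}{d}$ for $s\le d/2$ and large $n$. For $d/2+1\le s\le d-1$, Xu [X] obtained an excess of order $n^{2s-d-2}$ and asked whether that order is optimal. It is not.

**Theorem 2.** If $2d/3+2\le s\le d-1$, then $W_{d,s}(n)=\binom{n-1}{d}+\Theta_d(n^{d-2})$.

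**Outline.** We charge the excess to $(d-2)$-sets, at most one unit each. Section 5 charges some members directly. Section 6 bounds the remaining excess by the number of "conflicts" minus the number of "free" $d$-sets. Section 7 bounds this difference by a rank argument.

Largest witnesses and injections into $d$-sets come from [CXYZ, YY]. The use of $d$-sets excluded by two incompatible witnesses comes from [CXZ].

We use the ultraproduct framework of [ES] and the **hypergraph removal lemma** [G, NRS, RS]: a $k$-graph on $n$ vertices with $\varepsilon n^k$ edge-disjoint copies of $K^{(k)}_{k+1}$ has at least $\delta(k,\varepsilon)n^{k+1}$ copies, where $\delta(k,\varepsilon)>0$.

## 2. Counting

Let $d\ge3$, and let $\mathcal F\subseteq\binom{[n]}{d+1}$ have VC-dimension at most $d$, with $\Delta=|\mathcal F|-\binom{n-1}{d}\ge0$. We write $A+x$ and $A-x$ for adding and removing a vertex.

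A set $X$ **covers** $B$ if every member of $\mathcal F$ containing $B$ meets $X\setminus B$. Since $F\in\mathcal F$ is not shattered, some $B\subsetneq F$ is covered by $F\setminus B$. Fix a largest such set $B_F$, the **witness** of $F$, and put $X_F=F\setminus B_F$. The **type** of $F$ is $|X_F|$. The set $X_F$ is a minimal transversal of the link of $B_F$, so by branching on edges, at most $t^t$ members of type $t$ share a witness. Let $\mathcal G$ consist of the members of type at least 2.

A **colour** of a $d$-set $D$ is a vertex $x$ with $D+x\in\mathcal F$. Call $D$ **private** if it is a witness; it then has exactly one colour. Let $\mathcal D$ be the family of non-private $d$-sets. A set in $\mathcal D$ with at most one colour is **free**. Every $d$-subset of a member of $\mathcal G$ has at least two colours. We have
$$\Delta=|\mathcal G|-|\mathcal D|+\binom{n-1}{d-1},$$
so $|\mathcal G|$ and $|\mathcal D|$ are $O(n^{d-1})$.

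For a $(d-1)$-set $C$, let $G_C$ be its link graph and let $N(C)=\{x:C+x\in\mathcal D\}$. Every edge of $G_C$ meets $N(C)$, and all other vertices have degree one. If $B_F=C$, then $X_F$ is an edge meeting all edges, and both its ends have degree at least two. Hence:

**(2.1)** If $C$ is the witness of two members, they have the form $C+u+a$ and $C+u+b$, and $G_C$ is a star at $u$ plus the edge $ab$. If $C$ is the witness of three members, $G_C$ is a triangle.

Two members $D+e,D+e'$ of $\mathcal G$ form a **pair at $D$** if their witnesses are distinct subsets of $D$. We speak of (2,2)-pairs and (2,3)-pairs according to their types. The **base** of a (2,2)-pair is the intersection of its witnesses.

Given a vertex $o$, let $\mathcal T$ consist of those $D\in\mathcal D$ for which $o\in D$ or $D+o$ is a member of type 1. These correspond bijectively to the $(d-1)$-sets $C\not\ni o$: take $C+o$ if it lies in $\mathcal D$, and otherwise take $C+a$, where $a$ is the colour of $C+o$. Therefore
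$$\Delta=|\mathcal G|-|\mathcal D\setminus\mathcal T|.\tag{2.2}$$
No nonzero cycle over $\mathbb F_2$ is supported on $\mathcal T$. Indeed, in the second case $C+a$ is the only set of $\mathcal T$ containing $C$, and the remaining sets all contain $o$.

A type 2 member $F=C+a+b$ with witness $C$ is **regular** if $o\notin C\cup N(C)$, and **irregular** otherwise. If it is regular and $a$ is the colour of $C+o$, then $F$ **claims** $C+b\in\mathcal D\setminus\mathcal T$. Two members with the same claim form a (2,2)-pair. There are $O(n^{d-1})$ choices of $(F,o)$ with $F$ irregular.

Let $\mathcal E$ consist of the $D\in\mathcal D$ that lie in at most $2n/3$ members of type 1 and are not of the form $B_F+x$ with $F$ of type 2 and $x\in X_F$. It contains all free sets. Let $k(S)$ count the (2,2)-pairs with base $S$.

**Lemma 2.1.** Both $|\mathcal E|$ and $\sum_S k(S)^2$ are $O(n^{d-2})$.

*Proof.* Write the pairs with base $S$ as $S+v_i+v_i'+e_i$ and $S+v_i+v_i'+e_i'$, with witnesses $S+v_i$ and $S+v_i'$. Each vertex is $v_i$ or $v_i'$ for $O(1)$ indices. So we can select $\Omega(k(S))$ pairs such that $v_i,v_i'$ occur in no other selected pair. For selected $i\ne j$, the set $S+v_i+v_j$ has no colour unless $e_i=e_j$, and $S+v_i+v_j'$ has none unless $e_i=e_j'$. Thus $\sum k(S)^2=O(n^{d-2}+|\mathcal E|)$.

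By (2.2), the number of unclaimed sets in $\mathcal D\setminus\mathcal T$ is at most the number of irregular members plus $O(n^{d-2})+\sum k(S)$. A set in $\mathcal E$ is never claimed, and it lies outside $\mathcal T$ for at least $n/4$ choices of $o$. Averaging gives $|\mathcal E|=O(n^{d-2}+\sum k(S))$. Now apply Cauchy–Schwarz. ∎

In particular, only $O(n^{d-3})$ links $G_C$ are triangles, since each such $C$ lies in $n-O(1)$ free sets.

## 3. Random sets

Suppose Theorem 1 fails, so that $\Delta\ge(1+\eta)\binom n{d-2}$ along a sequence, for some $\eta>0$. Pass to an ultraproduct with vertex set $V$. The powers of $V$ carry Loeb probability measures satisfying Fubini's theorem. Families of sets are measured by the Loeb measure $\nu$ arising from $|\cdot|/n^{d-2}$. Families of finite measure can be approximated from inside and outside by internal ones.

Fix a countable language containing $\mathcal F$, the witnesses and the order on $V$. Take it rich enough to compare the sizes of definable sets and to enumerate them. Let $\operatorname{cl}$ denote definable closure. A nonempty $A$-definable set has an element in $\operatorname{cl}(A)$, and a finite one is contained in it. In particular $F\subseteq\operatorname{cl}(B_F)$. Put $J=\operatorname{cl}(\varnothing)$, a countable set. A set is **$J$-free** if it is disjoint from $J$.

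Let $\mathcal A$ be the countable collection of relations generated from the definable ones by Boolean operations, definable substitutions, and the quantifiers "for some $y\in\operatorname{cl}(\cdot)$" and "for a positive measure of $y$". A tuple is **random over $A$** if it lies in no null fibre over $A$ of a relation in $\mathcal A$. It is **random** if this holds for $A=\varnothing$. Almost every tuple is random, and random sets are $J$-free.

A **site** is a random $(d-2)$-set. The sites have total measure $1/(d-2)!$. A set has **rank at least $k$** if its closure contains a random $k$-set. We use four facts.

**(R1)** By Fubini, $(A,B)$ is random if and only if $A$ is random and $B$ is random over $A$.

**(R2)** If $|A|=k$ and $\operatorname{cl}(A)$ contains a random $k$-set $S$, then $A$ is random and $\operatorname{cl}(A)=\operatorname{cl}(S)$. Indeed, a definable map $V^k\to V^k$ has at most $n^k/m$ fibres larger than $m$, so $A$ is the image of $S$ under a definable partial injection. By enumeration, a definable family of size $O(n^{k-1})$ contains no set of rank at least $k$.

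**(R3)** If $A\cup B$ is random, then $\operatorname{cl}(A)\cap\operatorname{cl}(B)=\operatorname{cl}(A\cap B)$. Indeed, a common value $f(A)=g(B)$ is taken by $g(A\cap B,\cdot)$ with positive measure, and only finitely many values are taken with measure above $1/m$.

**(R4)** Let $S$ be random and $T\subseteq S$. Any finite list of properties of $S$ in $\mathcal A$ holds for a positive measure of replacements of $S\setminus T$. So we can choose such a replacement random over all vertices under discussion. We call the result $\bar S$ a **copy over $T$**, and write $\bar x=f(\bar S)$ when $x=f(S)$. Vertices in $\operatorname{cl}(T)$ are fixed. As in (R3), the copy of any other vertex lies outside $\operatorname{cl}(T)$ and differs from all the old vertices.

**Lemma 3.1.** Let $Q$ be a $(d-1)$-set containing a site whose closure contains $Q$, and let $O=\{x\in Q:Q-x\text{ is a site}\}$. Given finitely many properties of $Q$ in $\mathcal A$, there is a random set $Y=\{y_q:q\in Q\}$ as follows. For each $x\in O$, some copy $Q^x$ with these properties has $y_q$ in place of $q$ for every $q\ne x$.

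*Proof.* This is trivial if $|O|=1$. Otherwise, include among the properties that each coordinate in $O$ is a given definable function of the others. The tuples with these properties contain an internal set of size $\Omega(n^{d-2})$. For a positive proportion of values of the coordinates outside $O$, their projections form an $|O|$-partite $(|O|-1)$-graph with $\Omega(n^{|O|-1})$ edge-disjoint simplices. By the removal lemma it has $\Omega(n^{|O|})$ simplices. So the suitable $Y$ have positive measure. ∎

## 4. Links of random sets

A vertex $a$ is a **main colour** of a $(d-1)$-set $C$ if $C+w$ is private with colour $a$ for a positive measure of $w$. If this holds for almost all $w$, then $C$ is **pure** of colour $a$. Put $\kappa(C)=N(C)\cap J$.

**Lemma 4.1.**

(a) A random $d$-set is private, and its colour is in $J$.

(b) A $d$-set $D$ of rank at least $d-1$ is not free. If it lies in $\mathcal D$, then $D=Y+x$ with $Y$ random, and either $x$ is a main colour of $Y$, or $Y$ has a unique main colour $u$ and is the witness of $D+u$. If $D$ is $J$-free, the second alternative holds.

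Now let $Y$ be a random $(d-1)$-set with a main colour $u$.

(c) Either $\kappa(Y)=\{u\}$, or $\kappa(Y)=\{u,u'\}$ is an edge of $G_Y$ and covers $Y$.

(d) Call a vertex $v\ne u$ of $G_Y$ **far** if it is not adjacent to $u$. Far vertices lie outside $N(Y)$. Hence they have degree one, and no two are adjacent.

*Proof.* (a) Privacy follows from $|\mathcal D|=O(n^{d-1})$. The same bound makes $N(Y)$ finite for random $Y$. The colour of $D$ lies in $N(D-x)\subseteq\operatorname{cl}(D-x)$ for each $x\in D$, so (R3) applies.

(b) By (R2), $D\notin\mathcal E$. If $D=B_F+x$ with $x\in X_F$, then $Y=B_F$ is random, and its main colours lie in $X_F$. Otherwise $D+w$ has type 1 for some $w$ random over $D$. Its witness $D-x+w$ is random by (R2), so $x$ is a main colour of $D-x$. The last assertion follows from (a).

(c) At most one vertex of $G_Y$ has degree above $2n/3$. For every other $x\in\kappa(Y)$, the proof of (b) gives $x\in X_F$ with $B_F=Y$, since $Y$ is the only random $(d-1)$-subset of $Y+x$. Vertices of infinite degree lie in every such $X_F$. By (2.1), the assertion can fail only if $G_Y$ is a star plus an edge $ab$ with $a,b\in J$. Then (R2) forces the witness of $Y+a+b$ to contain $Y$. This is impossible, since $a,b$ have degree two and do not cover $Y$.

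(d) If $x\in N(Y)\setminus J$, then by (b) $x$ has degree at least two and a neighbour in $\kappa(Y)$. Now use (c). ∎

We use the following consequences throughout. Here $S$ is a site, $Y$ is a random $(d-1)$-set, and $w$ is random over the sets mentioned.

**(4.1)** If $B_F=S+v$, the neighbours of $v$ in $G_{S+w}$ form a nonempty subset of $X_F$, and no random $d$-set containing $S$ has colour $v$. If $B_F=S$, every random $d$-set containing $S$ has its colour in $X_F$.

**(4.2)** If a vertex outside $N(Y)$ has its neighbour outside $J$, then $|\kappa(Y)|=1$.

A colour $u$ is **forced** at $S$ if it is the only main colour of some random $S+w$. Copying $w$ over $S$ shows that $u$ is then a main colour of every random $S+w'$. So a forced colour is unique. When one exists, "far" refers to it.

**Lemma 4.2.** If a pure set $C$ contains a site, its colour lies in $J$. In particular, if all but one of the edges of $G_C$ contain a vertex $a\notin J$, then $C$ contains no site.

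*Proof.* The second statement follows from the first and Lemma 4.1(b). Let $C=S+c$ be pure of colour $a\notin J$. Since $a\in N(S+w)$ for almost all $w$, (R3) gives $a\in\operatorname{cl}(S)$. Choosing $c$ to maximize the number of private sets $S+c+w$ of colour $a$, we may assume $c\in\operatorname{cl}(S)$.

Put $Q=S+a$, with $O$ as in Lemma 3.1. For random $S+w$, the member $Q+c+w$ has witness $C+w$. Thus $xc$ is an edge of $G_Y$ whenever $x\in O$ and $Y\supset Q-x$ is random. Also $Q+w\in\mathcal D$, so Lemma 4.1(b) gives $x\in O$ and $u\in J\setminus\{c\}$ such that $Q+w-x$ is random and covered by $\{u,x\}$. No copy of an edge $x'c$, with $x'\in O$, contains $u$.

Suppose $O=\{a\}$. For $s\in S$, take a copy over $S-s$. The edge $\bar a\bar c$ of $G_{S+\bar s}$ must contain $a$, so $a\in\operatorname{cl}(S-s)$. By (R3), $a\in J$, a contradiction.

Otherwise apply Lemma 3.1, and rename so that $Q^a=Q$ and $Y=S+w$. Take $x,u$ for this $w$.

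If $x\ne a$, the copy $Q^x$ gives an edge of $G_{Y-x+a}$ inside $\operatorname{cl}(Y-x)$. This edge avoids $\{u,x\}$, a contradiction.

If $x=a$, take $x'\in O-a$. The copy $Q^{x'}$ gives an edge of $G_Y$ inside $\operatorname{cl}(Y-x')$, and this edge must contain $a$. Then $x'\in\operatorname{cl}(Q-x')\subseteq\operatorname{cl}(Y-x')$, although $Y$ is random. ∎

## 5. Members charged directly to sites

Call $F\in\mathcal G$ **tame** if all of the following hold.

- It has type 3, or it has type 2 and $G_{B_F}$ is not a triangle.
- If it has type 3 or $B_F$ meets $J$, then $(B_F\setminus J)+o$ is a random $(d-1)$-set.
- The base $S$ of every (2,2)-pair containing $F$ has $S+o$ random.
- If it is irregular, then $B_F$ is random or $X_F$ contains the forced colour of a site in $B_F$.

**Lemma 5.1.** For almost every $o$, the non-tame members of $\mathcal G$ are null, the free sets in $\mathcal T$ are null, and the irregular members have finite measure.

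*Proof.* Everything except the last tameness condition follows from Section 2, countability of $J$, and averaging over $o$.

Normalize the count of irregular $(F,o)$ by $n^{d-1}$. By enumeration, almost all of them have rank at least $d-1$. By Markov's inequality, the exceptions are $\nu$-null for almost every $o$.

Consider a non-exceptional $(F,o)$ with $C=B_F$ not random. Then $o\notin C$ and $C+o\in\mathcal D$. Write $C+o=Y+x$ as in Lemma 4.1(b), so that $Y=S+o$ and $C=S+x$. By (4.1), $x$ is not a main colour of $Y$. So $S$ has a forced colour $u$, and $C+o+u\in\mathcal G$ has witness $Y\ne C$. Also $o\notin X_F$, since otherwise $C$ is random by (R2). Hence $u\in X_F$. ∎

Fix such an $o$. A type 2 member $F$ is **local** if $X_F$ is $J$-free. It is **deviant** at a site $S\subset B_F$ if $S$ has a forced colour $u\notin F$. The vertex of $B_F\setminus S$ is then far in $G_{S+w}$.

To show that $F\subseteq\operatorname{cl}(S)$ is the only deviant member at $S$, it suffices to consider competitors inside $\operatorname{cl}(S)$. If $B_F+u$ has at least two colours, as it does below, then (2.1) excludes competitors with the same witness.

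**Lemma 5.2.** Let $F=D+e$ and $D+u$ form a (2,3)-pair at $D$, with witnesses $C=D-b$ and a site $S$. Then $C$ contains a site. Suppose moreover that $S\not\subset C$, or that $b\notin\kappa(S+w)$ for some random $S+w$. Then $F$ is the only deviant member at a site $\sigma(F)\subset C$. Its forced colour is $u$, and $S\subset\sigma(F)+b$.

*Proof.* First suppose $S=T+b$ and $C=T+x+t$. Take a copy over $T$. The set $C+\bar b$ has rank at least $d-1$, so it has a colour $z\in\{e,b\}$. The member $C+\bar b+z$ contains $\bar S$ and so meets $\{\bar u,\bar x,\bar t\}$. Hence $x$ or $t$ is fixed, say $x\in\operatorname{cl}(T)$.

Then $\sigma(F)=T+t$ is a site, and $Y=T+t+\bar b$ is covered by $\{\bar u,x,\bar t\}$. Neither $x$ nor $\bar t$ can be a main colour of $Y$, so $\bar u=u$ is forced. The edge at any far vertex in $\operatorname{cl}(S)$ coming from a deviant member must contain $x$. Since $x$ is far, that vertex is $x$.

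Now suppose $C=S+v$, and put $\sigma(F)=S$. The set $\{u,v,b\}$ covers $S$, so the hypothesis makes $u$ forced. Let another deviant member have witness $S+v'$.

If $v'\ne b$, its neighbour is always $b$. Then $S+v'$ is pure of colour $b$, and Lemma 4.2 contradicts the hypothesis.

If $v'=b$, the member is $D+z$ with $z\ne e,u$. The far vertices $v,b$ are never adjacent, so $S+v$ and $S+b$ are pure of colours $e,z$. Then $e,z,u\in\kappa(S+w)$, which is impossible. ∎

**Lemma 5.3.** Let $D+e$ and $F'=D+e'$ form a (2,2)-pair with witnesses $S+v$ and $C'=S+v'$, where $S$ is a site.

(a) Either the witnesses are pure of colours $e,e'\in J$, or, after possibly exchanging the two members, $v$ is a main colour of $C'$.

(b) If $v$ is a main colour of $C'$, then $e$ is forced at $S$.

(c) In case (b), suppose that $v\in J$, or that $e'\in J$ and $F^*=C'+e+e'$ is a tame member of $\mathcal G$. Then $F'$ is the only deviant member at a site $\sigma(F')$. If $v\in J$, this site is $S$.

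*Proof.* If $vv'$ is never an edge of $G_{S+w}$ for random $S+w$, both witnesses are pure, and Lemma 4.2 applies. Otherwise one of its ends, say $v$, is adjacent to a main colour, which must be $e$. Then $v'$ is far, so $C'+w$ is private with colour $v$. Whenever this last statement holds, $v'$ is far for every main colour, so $e$ is the only main colour. This proves (a) and (b). Fix such a $w$.

If $v\in J$, then $\kappa(S+w)=\{e,v\}$, and $v'$ is the only far vertex.

Suppose $v\notin J$. Since $\{e,e'\}$ does not cover $C'$, the witness of $F^*$ is $S^*$, $S^*+e$ or $S^*+e'$ for some site $S^*=C'-c$. By (4.2), $|\kappa(S^*+w)|=1$. Some random $d$-set contains $S+w$ and a copy of $S^*+w$, so $\kappa(S^*+w)=\{e\}$. Thus $e$ is forced at $\sigma(F')=S^*$, and $S^*+e$ is not a witness.

Let $S^*+z$ be a deviant witness. By Lemma 4.2, $e'$ is also a main colour of $C'$, so $\kappa(S^*+w')=\{e,e'\}$ for some random $S^*+w'$. There $z$ is adjacent to $e'$. If $B_{F^*}=S^*+e'$, this gives $z=c$. If $B_{F^*}=S^*$, the edge at $z$ in $G_{S^*+w}$ meets $\{e,e',c\}$. Its other end lies in $N(S^*+w)\setminus J$, so again $z=c$. ∎

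**Lemma 5.4.** Let $F=C+a+b$ be local, with witness $C=S+c$, where $S+o$ is random and $C+o$ is private with colour $a$. Suppose $S+a$ is the witness of $C+a+u$. Then there is a site $W=S+a-x$, with $x\notin J$, such that $u$ is forced at both $S$ and $W$, and $xc$ is the only edge of $G_{W+o}$ avoiding $u$.

*Proof.* By Lemma 5.3(b), $u$ is forced at $S$. The $J$-free set $S+a+o\in\mathcal D$ has its colours in $\{u,c\}$, and adding $c$ gives a type 1 member. Apply Lemma 4.1(b) to it. ∎

In Lemma 5.4, put $\sigma(F)=S$ if $F$ is the only deviant member at $S$, or the only one with a $J$-free witness. Otherwise put $\sigma(F)=W$.

In the latter case $W\ne S$, and nothing is deviant at $W$: the far vertex would be $c$, but $W+c+o$ is not private. Moreover, $W$ determines the member $W+o+x+c$, its witness $C+o$, and hence $F$.

Call a member **paid** if one of Lemmas 5.2–5.4 assigns it a site, and measurably fix one such assignment. Since $\kappa(S+o)=\{u\}$ in Lemma 5.4, we obtain:

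**(5.1)** The map $\sigma$ is injective. Each $\sigma(F)$ has a forced colour, and no deviant member at $\sigma(F)$ other than $F$ has a pure witness.

## 6. Reduction to conflicts

**Lemma 6.1.** Let $F=S+r+a+b$ have witness $S+r$, where $S$ is a site and $r\in J$. Let $H=S+r+a+y$ be tame with $X_H=\{r,s\}$, where $s\in S$.

(a) The members $F$ admitting such an $H$ with $y\in J$ have finite measure.

(b) If $F$ is local, then $y\notin J$, the vertex $s$ is a main colour of $B_H$, and $H$ is regular.

*Proof.* Take a copy over $T=S-s$. The set $D=B_H+\bar s=T+a+y+\bar s$ is not free, and its colours lie in $\{r,s\}$.

If $r$ is a colour, then $D+r$ meets $\{\bar a,\bar b\}$, so $a\in\operatorname{cl}(T)$. Hence $T+y$ is a site and $y\notin J$. If also $F$ is local, then $r$ and $a$ are adjacent far vertices of $G_{T+y+\bar s}$, which is impossible. So in both parts $D$ is private with colour $s$, and $a,y\in N(S+\bar s)$.

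(a) Fix $S$ and $s$, and copy finitely many configurations simultaneously. Since $y\in\kappa(S+\bar s)$, there are at most two values of $y$. If $(r_1,a_1)$ and $(r_2,a_2)$ have the same $y$, then $T+y+a_1+\bar a_2$ has a colour in $\{r_1,s\}\cap\{r_2,\bar s\}$, so $r_1=r_2$. Thus each $S$ gives boundedly many $F$.

(b) We have shown that $s$ is a main colour. If $y\in J$, then (4.2), applied to $r$, gives $\kappa(S+\bar s)=\{y\}$. Lemma 4.1(b) then gives $S+\bar s+a+y\in\mathcal G$, but this member has witness $D$.

Suppose $H$ is irregular. Since $B_H$ has a main colour outside $J$, it is not random. So $r$ is forced at a site $S^*\subset B_H$, and (4.2) gives $\kappa(S^*+\bar s)=\{r\}$. The set $S^*+\bar s$ contains all but at most one vertex of $\bar S$. It therefore extends to a random $d$-set containing a copy of $S$. This set has colour $r$, contrary to (4.1). ∎

Let $\mathcal Z_0$ consist of the members that have type 3, are irregular, or belong to a (2,2)-pair. Form $\mathcal Z$ by adding the type 2 members whose witness lies in a member of $\mathcal Z_0$, and those in Lemma 6.1(a). Then $\nu(\mathcal Z)<\infty$.

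Fix $\varepsilon>0$. Choose finite sets $I\subseteq I'\subseteq J$ so that the following have total measure below $\varepsilon$:

- the members of $\mathcal Z$ meeting $J\setminus I$;
- the members of $\mathcal G$ that meet $J\setminus I'$ and whose witness meets $I$.

Choose an internal $\mathcal G'\subseteq\mathcal G$ of tame, unpaid members, avoiding both families, with $\nu(\mathcal G\setminus\mathcal G')\le\nu(\text{paid})+2\varepsilon$.

A regular $F\in\mathcal G'$ is **horizontal** if $F\cap I=\varnothing$, or if $B_F$ meets $I$ and $X_F\cap I'=\varnothing$. All other members of $\mathcal G'$ are **vertical**. Local members of $\mathcal G'$ are regular by tameness, and hence horizontal. So every vertical $F$ has $X_F\cap J\ne\varnothing$. A horizontal member that is not local avoids $I$ and lies outside $\mathcal Z$.

A horizontal member **uses** only its claim. A vertical member uses all its $d$-subsets outside $\mathcal T$. Consider the linear map over $\mathbb F_2$ sending each member of $\mathcal G'$ to the sum of the sets it uses. Let $K$ be its kernel, and $\mathcal K$ the union of the supports of vectors in $K$. No free set is used, so (2.2) gives
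$$\frac{1+\eta}{(d-2)!}\le\nu(\text{paid})+2\varepsilon+\operatorname{st}\frac{\dim K}{n^{d-2}}-\nu(\text{free}),\tag{6.1}$$
where $\operatorname{st}$ is the standard part.

**Lemma 6.2.** $\mathcal K$ has no horizontal member.

*Proof.* Let $F=C+a+b\in\mathcal K$ be regular, with witness $C$. Another member $H\in\mathcal K$ uses its claim. If $H$ is horizontal, then $F,H$ form a (2,2)-pair. Otherwise $H$ also uses $C+y$, where $H\setminus F=\{y\}$. The colours of $C+y$ are $a$ and $b$, so:

$(*)$ Both $F_a=C+a+y$ and $F_b=C+b+y$ lie in $\mathcal K$ and use $C+y$, and one of them is vertical.

Write $X_a=X_{F_a}$ and $X_b=X_{F_b}$. If $a\in X_a$ and $b\in X_b$, then $F_a,F_b$ form a pair, because a common witness of size $d-1$ would have a triangle as its link. We use this only when at least one of them has type 2.

*Suppose $F$ is horizontal and not local.* Then $F\notin\mathcal Z$. So $(*)$ holds, $F_a,F_b\notin\mathcal Z_0$, and $y\in I$. No two of $F,F_a,F_b$ form a pair, so $X_a\subseteq C$ or $X_b\subseteq C$, say the former. Then $F_a$ does not claim $C+y$, so it is vertical and $X_a$ meets $J$. This puts $F$ in the family of Lemma 6.1(a), a contradiction.

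It remains to exclude local members. We exclude every regular $F\in\mathcal K$ with $a\notin J$ that satisfies one of:

- (α) $b\notin J$, and $a$ is the colour of $C+o$;
- (β) $b\in J$, the witness $C$ is $J$-free, and $a$ is a main colour of $C$.

If $H$ is horizontal, it lies in $\mathcal Z$ and so is local. By Lemma 5.3(a,b), we are then in case (β) and the pair is at $C+a$. Lemma 5.3(b) now shows that $X_H$ meets $J$, a contradiction. So $(*)$ holds.

Suppose $X_a=\{a,c\}$ for some $c$, and put $C_1=C+y-c$. All but one of the edges of $G_{C_1}$ contain $a$, so $C_1$ contains no site. By tameness, $C$ is $J$-free, and $C_1=C$ if $y\in J$. Since $F_b$ claims $C+y$ or is vertical, either $b\in X_b$ or $y\in X_b\cap J$. So $F_b$ forms a pair with a member whose witness is $C_1$. By tameness or Lemma 5.2, $C_1$ contains a site, a contradiction. Hence $X_a$ does not have this form, and $F_a$ is vertical.

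If $y\in X_a$, then $F,F_a$ form a pair at $C+a$. Then $F$ is paid: by Lemma 5.2 if $F_a$ has type 3, and otherwise by Lemma 5.4 in case (α) or Lemma 5.3(c) in case (β).

So $X_a$ meets $C\cap J$. This excludes (β), and gives $C=S+r$ with $S$ a site and $X_a\cap J=\{r\}$. If $F_a$ has type 2, Lemma 6.1(b) shows that $F_a$ satisfies (β), which has been excluded. If it has type 3, its witness shares at least $d-4$ vertices with $S$. Some random $d$-set then contains this witness and a copy of $S$. It has colour $r$, contrary to (4.1). ∎

The boundary of a vector in $K$ is therefore a cycle supported on $\mathcal T$, and so vanishes. Thus $K$ consists of cycles.

**Lemma 6.3.** The support $\mathcal L$ of a nonzero vector in $K$ contains a (2,2)-pair.

*Proof.* Suppose not. Choose $F\in\mathcal L$ with $j=|F\cap J|$ minimal. Then $1\le j\le3$. Put $Q=F\setminus J$, and let $\mathcal L_Q$ be the members of $\mathcal L$ with this $J$-free part. For $H\in\mathcal L_Q$ and $x\in H\cap J$, another member of $\mathcal L$ contains $H-x$, and by minimality it lies in $\mathcal L_Q$.

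*Case $j=1$.* Take $Q+x,Q+x'\in\mathcal L$. Both are vertical, so their witnesses lie in $Q$. If both have type 3, a random $d$-set containing one witness and a copy of the other has both colours $x,x'$, which is impossible. If exactly one has type 3, the other is paid by Lemma 5.2.

So they have the same witness $C$. By (2.1), $G_C$ is a star centred outside $J$ plus the edge $xx'$. The member $C+x+x'$ lies in $\mathcal L$, and its witness is not $C$. By tameness $C$ contains a site, contrary to Lemma 4.2.

*Case $j=3$.* Here $Q$ is a site contained in all the witnesses. Let $u$ be a main colour of a random $Y=Q+w$. Some member of $\mathcal L_Q$ avoids $u$. By (4.1) it has the form $Q+v+a+b$ with witness $Q+v$. The vertex $v$ is far, with neighbour $a$ say, so $\kappa(Y)=\{u,a\}$.

By Lemma 4.1(c), $X_H$ meets $\{u,a\}$ for every $H\in\mathcal L_Q$. So another member containing $Q+v+b$ must be $H=Q+v+b+u$, with $u\in X_H$. Its witness is not $Q+v$, so the two members form a pair. If it is a (2,3)-pair, the first member is paid, since $b\notin\kappa(Y)$. Either way we have a contradiction.

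*Case $j=2$.* View $\mathcal L_Q$ as a graph on $J$ with minimum degree at least two. An edge $xy$ has witness $Q$, or a site $Q-c$, or a set $Q-c+x$ with $Q-c$ a site. In the last case call it an arrow $x\to y$.

Every arrow $x\to y$ is preceded by an arrow $z\to x$ with $z\ne y$. To see this, take another edge $xz$ and suppose its witness lies in $Q+x$. The two edges cannot form a pair, by Lemma 5.2 and our assumption. They cannot share a witness, by (2.1) and Lemma 4.2.

Choose a non-backtracking walk of five edges, taking a directed walk of arrows if any arrow exists. Not all its edges have witness $Q$, so Lemma 3.1 applies to $Q$. We preserve these five members, their witnesses, and the fact that Lemma 5.2 does not pay them. Let $u$ be a main colour of the resulting set $Y$.

Suppose the walk is $x_1\to x_2\to\cdots$, with witnesses $Q-c_i+x_i$. We have $c_1\ne c_2$, since otherwise $Q-c_1+x_1$ is pure of colour $c_1$. Rename so that $Y=Q-c_1+w$. Applying (4.1) to the copies shows that $u\notin\{x_1,x_2,x_3\}$ and that $x_1,x_2$ are far in $G_Y$. So the neighbour of $x_1$ is $c_1$, and $\kappa(Y)=\{u\}$. By Lemma 4.1(b), $Q+w+u\in\mathcal G$. Hence $\kappa(Q-c_2+w)=\{u,x_1\}$. But the edge at $x_2$ in this link ends in $\{x_3,c_2\}$, contradicting Lemma 4.1(c).

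So there are no arrows. One of the three middle edges, say $ab$, avoids $u$, and by (4.1) its witness is $Q$. As in the case $j=3$, we may assume that $\kappa(Y)=\{u,a\}$ and that $a$ is a main colour of a copy of $Q$. The neighbouring edge at $b$ then cannot have witness $Q$. Its witness is therefore a site $Q-c$. Since $b\notin\kappa(Y)$, Lemma 5.2 pays $Q^c+a+b$, a contradiction. ∎

A **conflict** is a (2,2)-pair in $\mathcal K$. By Lemma 6.3, a vector of $K$ vanishing on one chosen member of each conflict is zero. Hence
$$\dim K\le\#\{\text{conflicts}\}.\tag{6.2}$$

## 7. Counting conflicts

Let $A+e,A+e'$ be a conflict, with **palette** $P=\{e,e'\}$. For either witness $C$, the member $C+e+e'$ lies in $\mathcal K$, since $K$ consists of cycles. Members of $\mathcal K$ are neither local nor paid. So by Lemma 5.3, the witnesses are pure of colours $e,e'\in J$.

For a two-element set $P$, call $S$ a **$P$-site** if $\kappa(S+w)=P$ for every random $S+w$. A site lying in pure sets of both colours of $P$ is a $P$-site; the base of a conflict is an example. Taking a copy over $S\cap S'$ gives:

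**(7.1)** If $S$ is a $P$-site and $S'$ is a site with $|S\cap S'|\ge d-3$, then $\kappa(S'+w)=P$ for some random $S'+w$. In particular, $S'$ is not a $P'$-site for $P'\ne P$.

Distinct conflicts have no common witness. Indeed, a common witness $C$ of colour $e$ forces equal palettes by (7.1). Then $A\setminus C$ is determined as the only neighbour of $e'$ in $G_C$ other than $e$. It follows that distinct conflicts have distinct sets $A$, and we identify a conflict with $A$.

In each palette call one colour $e$ blue and the other, $e'$, red. Write $B=A-y$ and $R=A-r$ for the blue and red witnesses. An **extra member** of $A$ is a member $A+z$ with $z\notin P$. Every member that contains $B$ or $R$ and avoids $P$ is an extra member. Call $A$ **multiple** if it has at least two.

**Lemma 7.1.** Each conflict $A$ with an extra member has a site $S^*\subset B$, its **anchor**, such that:

(a) Every member containing $S^*$ and avoiding $P$ contains $A$. In particular, $P$ covers every random $S^*+w$.

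(b) If $A$ meets $J$, then $S^*$ is its base.

(c) If another conflict $A_1$ contains $S^*$ and avoids $P$, the only member that can contain $A_1$ and avoid $P$ is $A\cup A_1$. In particular, $A_1$ is not multiple.

(d) Conflicts with the same anchor have the same palette.

*Proof.* Let $C$ be either witness, say of colour $e$. Since $P$ does not cover $C$, the witness of $C+e+e'$ is $S'$, $S'+e$ or $S'+e'$ for a site $S'=C-c$.

The option $S'+e$ gives a second conflict with witness $C$. For the option $S'+e'$, choose a random $S'+w$ with $\kappa(S'+w)=P$. There $e'$ has degree at least two, so it is adjacent to $c$, contrary to the purity of $C$. So the witness is $S'$, and $S'$ satisfies (a).

If $A$ meets $J$, take $C$ meeting $J$; then $S'$ is the base. Otherwise take $C=B$. Part (c) follows from (a). Part (d) follows from (7.1) if the anchor is one of the two bases, and from (c) otherwise. ∎

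An anchor may already have been charged by $\sigma$. The next two lemmas deal with this.

**Lemma 7.2.** Suppose the anchor $S^*=B-c$ equals $\sigma(F_2)$. Then $A$ is $J$-free and $e$ is forced at $S^*$. The member $F_2=A_2+e'$ is paid by Lemma 5.2, through the type 3 member $A_2+e$. Its witness $C_2=S^*+v$ is pure of colour $e'$, with $v\notin A$. The only member that can contain $C_2$ and avoid $P$ is $A+v$. If this member exists, then $A_2=C_2+y$.

*Proof.* If the base of $A$ has a forced colour, one of $A+e,A+e'$ is deviant there. So by (5.1), $S^*$ is not the base, and $A$ is $J$-free. Since $A+e$ is not deviant at $S^*$, the forced colour is $e$.

Suppose $S^*$ is a site $W\ne S$ from Lemma 5.4. Its distinguished edge meets $P$, so the witness of $F_2$ is $S+e'$. Copying $W$ over $S\cap W$ gives a random $Y\supset S$ covered by $P$. There $e'$ is far, and hence is the only far vertex. This gives $\sigma(F_2)=S$, a contradiction.

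So $F_2$ is deviant at $S^*$, with witness $S^*+v$ and $v\ne c$. If $v=e'$, the member $B+e+e'$ forces $c\in X_{F_2}$, and then $F_2=A+e'$, which is unpaid. So $v\ne e'$, and $C_2$ is pure of colour $e'$ by Lemma 7.1(a). If $v=y$, the member $A+e$ again forces $F_2=A+e'$.

As $F_2$ is not local, Lemma 5.4 does not pay it. Payment by Lemma 5.3 would make $\{e,v\}$ cover $S^*+e'$, which $A+e'$ contradicts. So Lemma 5.2 pays it. The vertex $b$ there is not $e'$, because $b$ lies in a site or outside some $\kappa(S^*+w)$.

Finally, use Lemma 7.1(a). If $A+v\in\mathcal F$, then $b\in\{c,y\}$. The choice $b=c$ would give the member $B+v+e'$, which avoids $\{e,y\}$. ∎

Call such a $C_2$ **auxiliary**. Call $A$ **bad** if it is multiple, Lemma 7.2 applies, and $A+v\in\mathcal F$.

The **red sets** for $P$ are its red witnesses and its auxiliary sets. Each contains a $P$-site and is the witness of a member $A'+e'$ with $A'+e\in\mathcal F$. A **row** is a red set lying in at most one member that avoids $P$. Every auxiliary set is a row.

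Let $\mathcal S_P$ consist of the sites outside the image of $\sigma$ that are anchors for $P$, or lie in both a row and a blue witness for $P$. By (7.1) and Lemma 7.1(d), the families $\mathcal S_P$ are disjoint.

**Lemma 7.3.** There is an injection $\tau$ from the bad conflicts to the sites outside the image of $\sigma$ and outside every $\mathcal S_P$.

*Proof.* Keep the notation of Lemma 7.2, and put $F=A+v$. Let $S$ be the witness of $A_2+e$, and write $S^*+y=S+t$. Then $A=S+t+c$, and $\{e,t,v\}$ covers $S$. By Lemma 7.1(c), no site in $A$ other than $S^*$ is an anchor.

We have $r\ne c$, since $A+e'$ is not deviant at $S^*$. We have $r\ne t$, since $R$ is pure of colour $e'$. So $r\in S$. Take a copy over $T=S-r$. If $T+c+z$ is pure of colour $e'$, then $T+c+z+\bar r+e'$ meets $\{e,\bar t,\bar v\}$. Hence
$$z\in\{t,v\}\cap\operatorname{cl}(T).\tag{7.2}$$
Applying this to $R$ gives $t\in\operatorname{cl}(T)$, so $S_1=T+c$ is a site.

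The vertex $e'$ lies in $\kappa(S_1+\bar r)$ but is not a main colour there. So $S_1$ has a forced colour other than $e'$. By (7.1), this colour is $e$, and $S_1$ is a $P$-site. As $A+e'$ is deviant at $S_1$, this site is outside the image of $\sigma$.

*Case 1: $S_1+v$ is not a red set for $P$.* Put $\tau(A)=S_1$. By (7.2), the only red set for $P$ containing $S_1$ is $R$, which is not a row. So $S_1$ lies in no $\mathcal S_{P'}$, and it determines $A$ among the conflicts in this case.

*Case 2: $S_1+v$ is a red set for $P$.* Put $\tau(A)=S$. One of $F-r,F-t$ has both colours of $P$, and $F-r\supset R$ does not have colour $e$. So $F-t=S+c+v$ has both. The set $F-y=B\cup C_2$ has only the colour $y$. Thus $F$ has type 1, $t\ne y$, and $S\ne S^*$. Also $v\notin J$, since otherwise $S_1$, the only site in $S_1+v$, would be an anchor. So $e$ is forced at $S$.

*Nothing is deviant at $S$.* All four triples in $\{e',t,c,v\}$ extend $S$ to members, and none of their witnesses contains $S$. For $z$ in this four-set, $G_{S+z}$ contains a triangle, so a member with witness $S+z$ would be one of these four. Any other far vertex has neighbour $v$, because $P$ covers $S^*+w$. A deviant witness would thus be pure of colour $v$, contrary to Lemma 4.2.

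Consequently $S$ lies in no $\mathcal S_{P'}$ and is not a site from Case 1. If $S=\sigma(F_3)$, then $S$ is a site $W$ of Lemma 5.4. Write the corresponding base as $S_3$ and the distinguished edge as $xc_3$.

Since $\{e,c_3\}$ covers $S+x$, the triangles above give $x\ne t,v$. Every $J$-free edge in a random link $G_{S+w}$ contains $v$, so $c_3=v$. Copy $S$ over $S\cap S_3$, and put $Y=S_3\cup\bar S$. In $G_Y$ the far vertex $v$ has a $J$-free edge. Hence $\bar v=v$ and $\kappa(Y)=\{e\}$. It follows that $v$ is the only far vertex outside $J$. By definition $\sigma(F_3)=S_3$, a contradiction.

*Injectivity in Case 2.* Suppose $A_1\ne A$ also gives $S$. Its triangle, corresponding to $\{t,c,v\}$, has every edge meeting $\{t,v\}$. So this triangle contains $t$ and $v$, and by Lemma 7.1(a) it contains $c$. Since $A+e$ and $A_1+e$ have type 2, both conflicts use the type 3 member $A_2+e$. The only colours of $A_2$ in $J$ are $e,e'$. So both conflicts have the anchor $\sigma(A_2+e')$, contrary to Lemma 7.1(c). ∎

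Let $\mathcal U_P$ consist of the free sets containing both a row and a blue witness for $P$.

**Lemma 7.4.** If $P\ne P'$, then $\mathcal U_P\cap\mathcal U_{P'}$ is null.

*Proof.* Let $U$ lie in both, and let $R'\subset U$ be a row for $P'$, of colour $z$. If $z$ is the red colour of $P$, let $C\subset U$ be a blue witness for $P$. Otherwise let $C\subset U$ be a row for $P$. Then $z$ has degree at most three in $G_C$, while at most two edges of $G_{R'}$ avoid $z$. The pure sets $C,R'$ have different colours, so by (7.1) $C\cap R'$ is not a site.

Take any internal family of such triples $(U,C,R')$ with $z$ fixed. By Lemma 2.1, each site lies in finitely many free sets. By saturation, there is a finite $m$ such that each $C$ or $R'$ in the family lies in at most $m$ free sets.

Suppose $k$ triples have the same intersection $C\cap R'$. Select $\Omega(k/m)$ of them with distinct $C_i$ and distinct $R_i'$. All but $O(k)$ of the unions $C_i\cup R_j'$ have no colour, so $k$ is bounded in terms of $m$. Since non-sites are null, the family is null. ∎

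**Lemma 7.5.** The non-bad conflicts with palette $P$ have measure at most $\nu(\mathcal S_P)+\nu(\mathcal U_P)$.

*Proof.* Let $g$ be an internal function with values in the ultrapower of $\mathbb Q$, supported on the blue witnesses of these conflicts. For a $(d-2)$-set $S$ and a $d$-set $D$, put
$$g^-(S)=\sum_{B\supset S}g(B),\qquad g^+(D)=\sum_{B\subset D}g(B).$$
Suppose $g^-$ vanishes on $\mathcal S_P$ and on all non-sites, and $g^+$ vanishes on $\mathcal U_P$. We show that $g=0$. The lemma then follows by counting dimensions, approximating the variables from inside and the constraints from outside.

For each row $R$,
$$\sum_{S\subset R}g^-(S)=\sum_{D\supset R}g^+(D),\tag{7.3}$$
since both sides sum $g(B)$ over the $B$ with $|B\cap R|=d-2$.

By (5.1), the left side is zero if $R$ is a red witness. If $R$ is auxiliary, it equals $g^-(S^*)$ for the corresponding anchor.

On the right, consider $D=R\cup B$. If $D$ has a colour in $P$, the covers of $R$ and $B$ show that it has both, and that $R,B$ belong to the same conflict. Otherwise $D$ has at most one colour. It then lies in $\mathcal U_P$ or is the witness of a member avoiding $P$.

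Apply (7.3) to a non-multiple conflict. It gives $g(B)=0$, unless the conflict has an extra member $F$ of type 1 with $R\subset B_F$. Call such a conflict exceptional. For it we obtain
$$g(B)=-g^+(B_F).\tag{7.4}$$

Next, $g^-(S^*)=0$ at the anchor of every exceptional conflict and every non-bad multiple conflict. This is assumed unless Lemma 7.2 applies. In that case use (7.3) for $C_2$. The right side vanishes unless $A+v$ is a member with witness $A+v-y$. For a non-bad multiple conflict there is no such member. For an exceptional conflict the witness contains $R$, and so contains $y$.

Now take an exceptional conflict with extra member $F$. By Lemma 7.1(c), every conflict whose blue witness contains $S^*$ has no extra member other than $F$. So by (7.4), $g^-(S^*)$ is a positive integer multiple of $-g^+(B_F)$. Hence $g^+(B_F)=0$, and $g$ vanishes on all non-multiple conflicts.

For a non-bad multiple conflict, Lemma 7.1(c) finally gives $g(B)=g^-(S^*)=0$. ∎

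**Proof of Theorem 1.** Combining (6.1), (6.2) and Lemmas 7.4 and 7.5 gives
$$\frac{1+\eta}{(d-2)!}\le\nu(\text{paid})+\nu(\text{bad})+\sum_P\nu(\mathcal S_P)+2\varepsilon.$$
The injections $\sigma$ and $\tau$ agree with internal maps on countably many measurable pieces, so they preserve measure. Their images and the families $\mathcal S_P$ are pairwise disjoint families of sites. The right side is therefore at most $1/(d-2)!+2\varepsilon$, a contradiction for small $\varepsilon$.

This proves the upper bound for $d\ge3$. The case $d=2$ is [WXZ], and the lower bound is [AK]. ∎

## 8. Proof of Theorem 2

The upper bound follows from Theorem 1. For the lower bound, fix vertices $u,u',r,b$ and split the others into nearly equal parts $V_1,\dots,V_{d-2}$. Put $k=s-3$ and $j=d-s$.

Call a $d$-set avoiding $u,u'$ *blue* if it contains $b$ and meets each of $V_1,\dots,V_k$. Call it *purple* if it consists of $r$, $b$ and one vertex from every part. Call it *red* if it is purple or not blue.

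Take all $(d+1)$-sets containing $u$ and $u'$, all sets $D+u$ with $D$ red, and all sets $D+u'$ with $D$ blue. This family has size $\binom{n-1}{d}+\prod_i|V_i|$. We give each member a missing trace of size $s$ avoiding $u,u'$.

- If the member contains $u$ and $u'$, any such subset works.
- For $D+u$ with $b\in D$, take any $s$-subset of $D-b$.
- For $D+u$ with $b\notin D$, some $j$ of the first $k$ parts contain at most $j$ vertices of $D$ in total. Otherwise $|D|\ge j+1+2(k-j)=3s-d-5>d$. Take an $s$-subset avoiding these parts. A blue superset would need $j+1$ further vertices, which is too many.
- For $D+u'$ with $r\in D$, take an $s$-subset of $D-r$ containing $b$ and meeting $V_1,\dots,V_k$. No superset avoiding $r$ is red.
- For $D+u'$ with $r\notin D$, two vertices of $D$ lie in one part. Take an $s$-subset containing them and $b$, and meeting $V_1,\dots,V_k$. No superset is red. ∎
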